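# Elliptic Ladder Integrals to All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ten-point elliptic ladders and staggered elliptic ladders evaluate to pure elliptic multiple polylogarithms on the curve of the double box at every loop order. This statement previously rested on checks through six loops. Our proof covers larger families, including twelve-point ladders with two massive middle legs, and the punctures on the curve do not depend on the loop order. We also construct a second-order differential operator that deletes an interior loop of any traintrack integral. With it we show that no traintrack with legs on both rails is polylogarithmic. In particular, the staggered ladders form an infinite family of $d\log$ integrals that are not multiple polylogarithms.

## 1 Introduction

Few families of Feynman integrals are understood at every loop order. The prototype is the four-point ladder, which evaluates to classical polylogarithms [2]. Attaching external legs to its two rails produces the traintrack integrals, whose leading singularities involve Calabi–Yau varieties of growing dimension [3–5]. The simplest traintrack is the double box, which is governed by an elliptic curve [6, 7]. Its ten-point version has been evaluated in elliptic multiple polylogarithms (eMPLs) [8]. The symbol of its twelve-point version was studied in refs. [9, 10], and ref. [9] identified the large number of square roots as the main obstacle to direct integration.

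McLeod, Morales, von Hippel, Wilhelm and Zhang [1] extended the ten-point double box to two infinite families. Both have one massless leg on each rail. In the *elliptic ladders* $\mathcal I_{L,R}$, these legs meet the same rung, with $L$ and $R$ loops on either side. In the *staggered ladders* $\mathcal I_{L,M,R}$, they are separated by $M$ loops. The authors checked through six loops that both families are linearly reducible in all but one variable. They conjectured that this persists, which would make every member an eMPL on the same curve. They also asked whether the staggered ladders, whose integrands are $d\log$ forms, can be written as ordinary multiple polylogarithms (MPLs), or whether they behave like the counterexample of Brown and Duhr [11]. To our knowledge, neither question has been settled.

In this paper we prove the all-loop evaluation in eMPLs and extend it to massive legs. For all $L,R\ge1$ and arbitrary masses of the two middle legs, we show that $\mathcal I_{L,R}$ is an elliptic period times a pure eMPL. For all $L,M,R\ge1$, we show that $\mathcal I_{L,M,R}$ is an algebraic function times a pure eMPL, provided that one middle leg is massless or $M=1$. The curve is always that of the double box, and one finite set of punctures serves for all loop orders.

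We also answer the second question. No staggered ladder is polylogarithmic, and neither is any other traintrack with a leg on each rail. This includes traintracks with algebraic leading singularities, for which such behavior had been expected from their subtopologies [5]. The proof uses a new differential equation. The known Laplace equations remove an end loop or split a traintrack into a product [12, 13], whereas ours removes an interior loop and leaves the diagram connected.

Several ingredients come from earlier work. We start from the Feynman parametrization of refs. [3, 5]. Our last integration variable is closely related to the twistor parametrization of the maximal cut in refs. [4, 9]. The residual conformal symmetry of a ladder was exploited in refs. [14, 15]. The monodromy criterion we use was recently applied to a cosmological integral in ref. [16].

Section 2 collects the integration rules we need. Section 3 treats the elliptic ladders. Section 4 treats the staggered ladders, the differential equation and its consequences, and section 5 concludes. Appendix A determines the letters of a ladder with one massive propagator, and appendix B proves that the double box is not polylogarithmic.

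## 2 Multiple Polylogarithms and Linear Reducibility

MPLs of weight $n$ are the iterated integrals
$$G(a_1,\dots,a_n;z)=\int_0^zG(a_2,\dots,a_n;t)\,d\log(t-a_1).$$
Let $K$ be a field of algebraic functions. We call a function *pure of weight $w$* over $K$ if it is a rational linear combination of products of $i\pi$ and MPLs with arguments in $K$, of total weight $w$. Its *letters* are the arguments of the $d\log$ forms that appear when it is differentiated repeatedly. Lists of letters are understood up to products, quotients and constant factors.

We use two standard facts about a function $\Phi$ that is pure of weight $w$ over $K(t)$ [17, 18].

* Its regularized value at $t=s\in K$, obtained by dropping powers of $\log(t-s)$, is pure of weight $w$ over $K$. The letters of this value are the leading coefficients of the letters of $\Phi$ at $t=s$.
* Suppose each letter of $\Phi$ lies in $K$ or equals $t-s$, with $s$ in a finite set $\Sigma\subset K$. For $s_0\in\Sigma$ and $s_1,s_2\in\Sigma\cup\{\infty\}$, the regularized integral
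$$\int_{s_1}^{s_2}\Phi\;d\log(t-s_0)\tag{2.1}$$
is pure of weight $w+1$ over $K$. Its letters are the $t$-independent letters of $\Phi$ and the nonzero differences of elements of $\Sigma$.

Adding a rung to a ladder will amount to the operation
$$\varphi\;\longmapsto\;\int_{X_0}^Xd\tilde X\int_{Y_0}^Yd\tilde Y\;\frac{\varphi(\tilde X,\tilde Y)}{\tilde X\tilde Y-\kappa}.\tag{2.2}$$
In terms of $W=\kappa/X$, the kernel is $-d\log W\,d\log(Y-W)$. Suppose $\varphi$ is pure, and that those of its letters that depend on $X$ or $Y$ are differences of the points $\{Y,W\}\cup\Sigma$. Here $\Sigma$ is a finite set containing $0$, $Y_0$ and $\kappa/X_0$. Applying (2.1) twice shows that (2.2) is pure, with weight larger by two, and that its new letters are again differences of these points. The operation can therefore be iterated indefinitely with a fixed alphabet.

## 3 The Elliptic Ladder Integrals

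We represent dual points by null vectors in a six-dimensional embedding space, with $(p,p')=(x_p-x_{p'})^2$. For any vector $U$ we write $q(U)=\frac12(U,U)$. The $\ell$-loop traintrack is
$$\mathcal T=\int\prod_{k=1}^{\ell}\frac{d^4l_k}{\pi^2}\frac{(a_k,b_k)}{(l_k,a_k)(l_k,b_k)}\;\frac{(c,c')}{(c,l_1)(l_1,l_2)\cdots(l_\ell,c')}.\tag{3.1}$$
Consecutive points on a rail coincide unless an external leg is attached between them. They are null separated if that leg is massless. All other products of distinct external points are taken to be positive.

The integral $\mathcal I_{L,M,R}$ has rail points $a,b$ in its first $R$ loops, $a',b$ in the next $M$ loops, and $a',b'$ in the last $L$ loops. We set $\mathcal I_{L,R}=\mathcal I_{L,0,R}$. The middle legs have squared masses $(a,a')$ and $(b,b')$. The families of ref. [1] are the case in which both vanish, with $c,a,b=x_3,x_1,x_5$ and $c',a',b'=x_8,x_{10},x_6$.

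### 3.1 Feynman Parametrization

Define $\psi_0(U)=1/(U,c')$ and
$$(\mathcal K_{ab}\psi)(U)=\int_0^\infty d\alpha\,d\beta\;(a,b)\,\frac{\psi(U+\alpha a+\beta b)}{q(U+\alpha a+\beta b)}.\tag{3.2}$$
The loop-by-loop parametrization of refs. [3, 5] then reads
$$\mathcal T=(c,c')\,\big[\mathcal K_{a_1b_1}\cdots\mathcal K_{a_\ell b_\ell}\psi_0\big](c).\tag{3.3}$$
The integrand is bounded by a constant times that of an ordinary ladder. Hence the integral converges, and it is analytic in the positive invariants.

For our two families, we rescale the six points so that
$$(c,a)=(c,b)=(a,b)=(c',a')=(c',b')=(a',b')=1.$$
The nine products of an unprimed point with a primed point are then the kinematic variables.

Let $A$ and $B$ be the sums of the parameters $\alpha$ and $\beta$ of the first $R$ loops. With $U=c+Aa+Bb$ and $q_1=q(U)=A+B+AB$, we have
$$\mathcal I_{L,R}=(c,c')\int_0^\infty dA\,dB\;\frac{F_{R-1}(A,B)}{q_1}\,\Phi_L(U),\qquad\Phi_L=\mathcal K_{a'b'}^L\psi_0,\tag{3.4}$$
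where $F_0=1$ and
$$F_{k+1}(A,B)=\int_0^Ad\tilde A\int_0^Bd\tilde B\;\frac{F_k(\tilde A,\tilde B)}{\tilde A+\tilde B+\tilde A\tilde B}.$$
Since $q_1=(1+A)(1+B)-1$, this recursion is of the form (2.2). Thus $F_k$ is pure of weight $2k$, with letters
$$A,\quad B,\quad 1+A,\quad 1+B,\quad q_1.\tag{3.5}$$

To describe $\Phi_L$, we associate to any vector $U$ the quantities
$$X=(U,b'),\quad Y=(U,a'),\quad\kappa=XY-q(U),\quad\lambda=(U,c')-X-Y,$$
$$\Delta=\lambda^2-4\kappa,\qquad\delta=\sqrt\Delta,\qquad z_\pm=\tfrac12(-\lambda\pm\delta).$$
Shifting $U$ by $\alpha a'+\beta b'$ shifts $X$ by $\alpha$ and $Y$ by $\beta$, while $\kappa$ and $\lambda$ stay fixed. In appendix A we prove that, for every $L\ge1$, the function $f_L=\delta\,\Phi_L$ is pure of weight $2L$ with letters
$$X,\quad Y,\quad z_\pm,\quad X-z_\pm,\quad Y-z_\pm,\quad(U,c'),\quad q(U).\tag{3.6}$$

### 3.2 Reduction to a One-Fold Integral

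The integrand of (3.4) involves a single square root, so it lives on the quadric surface
$$S:\quad\delta^2=\Delta(A,B).$$
Every letter in (3.5) and (3.6) other than $q_1$ is an affine-linear function of $(A,B,\delta)$. We call such letters *linear*. A quadric is ruled by lines, and on each line a linear letter has at most one zero. We will therefore integrate along these lines first.

In homogeneous coordinates $U=Cc+Aa+Bb$, the integration domain is the triangle $T=\{A,B,C\ge0\}$, and $\Delta$ is a ternary quadratic form. We work in the kinematic region where $\Delta$ is positive on $T$ and has signature $(+,+,-)$. Other kinematics follow by analytic continuation.

This region is open and nonempty for every choice of massless legs. To see this, set $(c,c')=6$ and $(a,c')=(b,c')=1$, and let the other six variables vanish. Then
$$\Delta=(6C+A+B)^2+4(AB+AC+BC),$$
which is positive on $T$ and has determinant $-32$. Both properties survive small perturbations.

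The discriminant of real quadratic polynomials is also a form of signature $(+,+,-)$. By completing squares, we can therefore find real quadratic polynomials $n_c,n_a,n_b$ in a variable $x$, with coefficients algebraic in the kinematics, such that
$$n(x;U)=Cn_c(x)+An_a(x)+Bn_b(x)$$
has discriminant $\Delta(U)$. For $U\in T$, let $x(U)$ be the root at which $\partial_xn=+\delta$.

At fixed $x$, the equation $n=0$ defines a line in the $U$-plane. On the segment where this line meets $T$, the derivative $\partial_xn$ cannot vanish, so it keeps its sign. The level sets of $x(U)$ are thus entire chords $T_x$ of the triangle, and these chords sweep out $T$.

Because $T$ is simply connected and the level sets are connected, $x(U)$ omits some point of $\mathbb{RP}^1$. We move that point to infinity. Let $x_1\le x_2\le x_3$ be the values of $x$ at the vertices. On each of the intervals $(x_1,x_2)$ and $(x_2,x_3)$, the chord joins a fixed pair of sides.

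Now set $C=1$ and use $(x,A)$ as coordinates. Along a chord, both $B=-(n_c+An_a)/n_b$ and $\delta=\partial_xn$ are affine in $A$. Differentiating $n=0$ gives
$$\frac{dA\wedge dB}{\delta}=\frac{dx\wedge dA}{n_b}.\tag{3.7}$$
The one nonlinear letter becomes
$$n_bq_1=-n_a(A-A_+)(A-A_-),\qquad A_\pm=\frac{n_b-n_a-n_c\pm y}{2n_a},$$
where
$$E:\quad y^2=n_a^2+n_b^2+n_c^2-2n_an_b-2n_an_c-2n_bn_c.\tag{3.8}$$

The quartic curve $E$ is the locus $q_1=0$ on $S$. The surface $S$ is in turn the locus where the last two denominators of $\mathcal I_{1,1}$ vanish, since these are $\tilde X\tilde Y-\kappa$ and $\tilde X+\tilde Y+\lambda$ in shifted variables. Hence $E$ is the maximal cut of the double box. For massless legs it is the curve of ref. [1].

Inserting (3.7) into (3.4), we obtain
$$\mathcal I_{L,R}=(c,c')\int_{x_1}^{x_3}\frac{dx}{y}\;\mathcal G_{L,R},\qquad\mathcal G_{L,R}=\int_{T_x}F_{R-1}\,f_L\;d\log\frac{A-A_-}{A-A_+},\tag{3.9}$$
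where $T_x$ is oriented so that $dA/n_b>0$.

The zeros in $A$ of all letters are rational functions on $E$. So are the possible endpoints $A=0$, $-n_c/n_a$ and $\infty$. By (2.1), on each of the two intervals $\mathcal G_{L,R}$ is pure of weight $2\ell-1$ over the function field of $E$. Its letters are the differences of these zeros and endpoints, together with the leading coefficients in $A$ of the original letters. This finite list does not depend on $L$ or $R$.

### 3.3 Integration to Elliptic Multiple Polylogarithms

Let $\omega_1$ and $\omega_1\tau$ be periods of $dx/y$, and map $E$ to the torus by $dw=dx/(\omega_1y)$. We need the eMPLs [19, 20]
$$\widetilde\Gamma\big(\begin{smallmatrix}k_1&\cdots&k_r\\w_1&\cdots&w_r\end{smallmatrix};w\big)=\int_0^wdw'\,g^{(k_1)}(w'-w_1)\,\widetilde\Gamma\big(\begin{smallmatrix}k_2&\cdots&k_r\\w_2&\cdots&w_r\end{smallmatrix};w'\big)$$
only for the kernels $g^{(0)}=1$ and $g^{(1)}=\partial_w\log\theta_1(w|\tau)$. By a *pure eMPL* we mean a linear combination of such functions whose coefficients are pure MPLs of the kinematics. We require the total weight, which is $\sum_ik_i$ plus the weight of the coefficient, to be uniform.

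Let $\{w_i\}$ be the images of the zeros and poles of the letters of $\mathcal G_{L,R}$. Each letter $\rho$ is an elliptic function, and hence a product of theta functions and an exponential. It follows that
$$d\log\rho=\Big[\sum_im_i\,g^{(1)}(w-w_i)+2\pi i\,m\Big]dw,\qquad m_i,m\in\mathbb Z.\tag{3.10}$$
We differentiate $\mathcal G_{L,R}$ with respect to $x$, use (3.10), and integrate back from an endpoint, where the regularized value is a pure MPL. By induction on the weight, this writes $\mathcal G_{L,R}$ as a pure eMPL of weight $2\ell-1$. The last integration adds one kernel $g^{(0)}$, so
$$\boxed{\;\mathcal I_{L,R}=(c,c')\,\omega_1\times\big(\text{pure eMPL on }E\text{ of weight }2\ell-1\big).\;}\tag{3.11}$$
This holds for all $L,R\ge1$ and any masses of the two middle legs. At most $2\ell$ nested integrations occur, and the punctures $w_i$ are the same at every loop order.

## 4 The Staggered Elliptic Ladder Integrals

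### 4.1 Reduction to a One-Fold Integral

We now take $M\ge1$, and assume that $M=1$ or that one middle leg is massless. Rotating the diagram by $\pi$ exchanges the two legs, exchanges $L$ and $R$, and preserves the maximal cut of the double box. For $M\ge2$ we may therefore assume $(a,a')=0$.

Set $\sigma=(a',b)$ and $\nu=(c+Aa,a')$. Let $B$ now include the parameters $\beta$ of the middle loops, and let $A'$ be the sum of their parameters $\alpha$. With $U=c+Aa+Bb$ and $V=U+A'a'$, eq. (3.3) becomes
$$\mathcal I_{L,M,R}=(c,c')\,\sigma\int_0^\infty dA\,dB\,dA'\;\frac{\varphi_M(A,B,A')}{(1+A)\,q(V)}\,\Phi_L(V).\tag{4.1}$$
Here, at fixed $A$,
$$\varphi_1=\int_0^BF_{R-1}\,d\log q_1,\qquad\varphi_{k+1}=\int_0^Bd\tilde B\int_0^{A'}d\tilde A'\;\frac{\sigma\,\varphi_k}{q(\tilde V)}.$$
The function $\varphi_1$ is pure of weight $2R-1$. It has the letters (3.5) and does not depend on $A'$.

The recursion is again of the form (2.2), because
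$$q(V)=\hat X\,(B+\nu/\sigma)-\hat\kappa,\qquad\hat X=1+A+\sigma A',\qquad\hat\kappa=(1+A)\,\nu/\sigma-A.$$
So $\varphi_M$ is pure of weight $2R+2M-3$. Apart from $A$ and $1+A$, its letters are differences of the points
$$B,\qquad B_*(A')=-\frac{A+\nu A'}{\hat X},\qquad B_*(0),\qquad0,\qquad-1,\qquad-\nu/\sigma.$$
These differences follow from
$$\beta-B_*(A')=\frac{q(V)|_{B=\beta}}{\hat X},\qquad B_*(0)-B_*(A')=\frac{\sigma\hat\kappa A'}{(1+A)\hat X}.$$

When $(a,a')=0$, the quantity $\nu$ is a constant. All letters of $\varphi_M$ except $q(V)$ and $q_1$ are then affine-linear in $(A,B,A')$. Those that involve $A'$ are $A'$, $\hat X$, and $q(V)|_{B=\beta}$ for $\beta=0,-1$. We denote the zeros in $A'$ of the last two by $s_\beta$.

We next integrate over $A'$. From here on, $X$, $Y$, $\delta$ and $z_\pm$ are evaluated at $U$. The last three are the same at $V$. The letter $q(V)=q_1+A'Y$ vanishes at $A'=s_*=-q_1/Y$.

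Every other zero $s$ of a letter of $\varphi_M$ or $f_L(V)$ is affine-linear in $(A,B,\delta)$, so differences between such zeros are linear letters. The remaining differences are $s-s_*=q(V)|_{A'=s}/Y$, and their numerators are as follows.

| zero $s$ | $q(V)$ at $A'=s$ |
|---|---|
| $0$ | $q_1$ |
| $-X$ | $-z_+z_-$ |
| $z_\pm-X$ | $z_\pm(Y-z_\mp)$ |
| $-(U,c')$ | $-(Y-z_+)(Y-z_-)$ |
| $-(1+A)/\sigma$ | $-\hat\kappa$ |
| $s_\beta$ | $(B-\beta)(1+A+\sigma s_\beta)$ |

Every entry other than $q_1$ is a product of linear letters. For $M=1$ only the first four rows occur, and the condition $(a,a')=0$ is not needed. We conclude that
$$\mathcal I_{L,M,R}=(c,c')\,\sigma\int_T\frac{dA\,dB}{\delta\,(1+A)\,Y}\;\Psi,\qquad\Psi=\int_0^\infty\varphi_M\,f_L(V)\,d\log(A'-s_*),$$
where $\Psi$ is pure of weight $2\ell-2$. Its letters are $q_1$ and a finite set of linear letters that does not depend on $L$, $M$ or $R$.

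The argument of section 3.2 now applies. Using (3.7) and partial fractions in $A$, we find
$$\mathcal I_{L,M,R}=(c,c')\,\sigma\int_{x_1}^{x_3}\frac{dx}{n(x;U_*)}\;\mathcal G_{L,M,R},\qquad\mathcal G_{L,M,R}=\int_{T_x}\Psi\;d\log\frac{1+A}{Y},\tag{4.2}$$
with $U_*=\sigma(a-c)+(c-a,a')\,b$. The function $\mathcal G_{L,M,R}$ is pure of weight $2\ell-1$ over the function field of $E$.

The quadratic polynomial $n(x;U_*)$ has discriminant $\Delta(U_*)$. The last kernel is therefore a $d\log$ form divided by $\sqrt{\Delta(U_*)}$, and section 3.3 gives
$$\boxed{\;\mathcal I_{L,M,R}=\frac{(c,c')\,(a',b)}{\sqrt{\Delta(U_*)}}\times\big(\text{pure eMPL on }E\text{ of weight }2\ell\big).\;}\tag{4.3}$$
The punctures are again independent of the loop order.

For two massless legs, the cross-ratios of ref. [1] give
$$\frac{\Delta(U_*)}{(c,c')^2(c,a')^2}=\big(u_1+u_3(u_2-u_2u_4+v_1-1)\big)^2-4u_2u_3^3u_4u_5v_2.$$
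This is exactly the radicand found there.

### 4.2 Differential Equations

Consider any traintrack (3.1) and a loop $k\ge2$. Let $P_k$ consist of $c'$ and all rail points beyond loop $k$ that differ from $a_k$ and $b_k$. Decompose each vector as
$$p=p^+a_k+p^-\frac{b_k}{(a_k,b_k)}+\vec p,\qquad q(p)=p^+p^--\vec p^{\;2},$$
where $\vec p$ lies in the four-dimensional space orthogonal to $a_k$ and $b_k$. The conformal transformations that fix these two points are generated by a dilatation and by transverse rotations. Acting on $P_k$, the generators are
$$D=\sum_{p\in P_k}\big(p^+\partial_{p^+}-p^-\partial_{p^-}\big),\qquad J_{\mu\nu}=\sum_{p\in P_k}\big(p_\mu\partial_{p^\nu}-p_\nu\partial_{p^\mu}\big).$$
We claim that
$$\mathcal C_k\,\frac{\mathcal T}{(c,c')}=\frac{\mathcal T_{\hat k}}{(c,c')},\qquad\mathcal C_k=\tfrac14\Big(1-D^2-\tfrac12J_{\mu\nu}J^{\mu\nu}\Big),\tag{4.4}$$
where $\mathcal T_{\hat k}$ is the traintrack with loop $k$ deleted.

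To prove this, we first show that the functions $\mathcal K\cdots\mathcal K\psi_0$ are homogeneous of degree $-1$ in $U$ and are annihilated by $\Box=\partial_+\partial_--\frac14\vec\partial^{\,2}$. This is true for $\psi_0$ because $c'$ is null. If $\Box\psi=0$ and $\psi$ has degree $h$, then
$$\Box(q^s\psi)=s(s+h+2)\,q^{s-1}\psi,$$
which vanishes for $s=h=-1$. The operator (3.2) integrates translates of $\psi/q$, so it preserves both properties.

Next, let $\theta_\pm$ and $\theta_\perp$ be the Euler operators of $U^\pm$ and $\vec U$, and let $D_U$ and $J_U$ be the generators acting on $U$. For a function with the two properties above,
$$q\,\partial_+\partial_-=\theta_+\theta_--\tfrac14\vec U^2\,\vec\partial^{\,2}=\theta_+\theta_--\tfrac14\theta_\perp(\theta_\perp+2)-\tfrac18J_U^2=\tfrac14\Big(1-D_U^2-\tfrac12J_U^2\Big).\tag{4.5}$$
The last step uses $\theta_\perp+1=-\theta_+-\theta_-$. By (3.2), the left side of (4.5) undoes $\mathcal K_{a_kb_k}$.

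Finally, $\mathcal K_{a_kb_k}\cdots\mathcal K_{a_\ell b_\ell}\psi_0$ depends only on products of $U$, $a_k$, $b_k$ and the points of $P_k$. Each generator acting on $U$ thus equals minus the same generator acting on $P_k$, and the right side of (4.5) may be replaced by $\mathcal C_k$. The first $k-1$ operators in (3.3) do not involve $P_k$, so $\mathcal C_k$ commutes with them. This proves (4.4).

The generators change only products between $P_k$ and points that precede loop $k$, and all of these are positive. They therefore preserve every massless condition. They also have bounded logarithmic derivatives on each denominator, which justifies differentiating under the integral sign.

For a middle loop of a staggered ladder we have $P_k=\{b',c'\}$, and (4.4) becomes
$$(c,c')\,\mathcal C_k\,\frac{\mathcal I_{L,M,R}}{(c,c')}=\mathcal I_{L,M-1,R}.$$
This complements the equations of ref. [1], which lower $L$ and $R$. In particular, it connects the two families.

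### 4.3 Beyond Multiple Polylogarithms

Call a function an *iterated $d\log$ integral* of length $r$ if its differential is $\sum_jF_j\,d\log\rho_j$, with algebraic $\rho_j$ and with $F_j$ of length $r-1$. Length zero means a complex constant. Call a function *polylogarithmic* if it is a finite sum of such integrals times algebraic functions. This class contains all polynomials in MPLs with algebraic arguments and coefficients. It is closed under differential operators with algebraic coefficients.

Let $\mathcal T$ be a traintrack with at least one leg on each rail, so that $a_1\ne a_\ell$ and $b_1\ne b_\ell$. Applying $\mathcal C_2,\dots,\mathcal C_{\ell-1}$ in turn leaves the double box with points $c,a_1,b_1$ and $c',a_\ell,b_\ell$.

The invariants of these six points are independent, except that $(a_1,a_\ell)$ or $(b_1,b_\ell)$ vanishes when the corresponding rail carries a single massless leg. Indeed, in complexified kinematics any intermediate rail points can be chosen to meet their null conditions.

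If $\mathcal T$ were polylogarithmic, restricting to a generic algebraic slice would therefore make this double box a polylogarithmic function of its invariants. Appendix B shows that it is not, for any choice of massless middle legs. Hence

> *No traintrack integral with a leg on each rail is polylogarithmic in its kinematic variables. In particular, this holds for $\mathcal I_{L,M,R}$ with any $L,R\ge1$ and $M\ge0$, and with massless or massive middle legs.*

## 5 Conclusions and Further Directions

We have shown that the elliptic ladders and staggered ladders are pure eMPLs on the curve of the double box at all loop orders, in a wider range of kinematics than previously considered. The mechanism is that all but one of the letters define plane sections of a quadric surface, so that integrating along a ruling produces only one square root. We have also shown that ordinary MPLs can never replace these functions, even when the leading singularity is algebraic.

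Our integration variables differ from those of ref. [1]. We have proved the one-fold representation and the evaluation in eMPLs that motivated the conjecture made there. We have not studied the particular integration order proposed in that work.

Equation (4.3) leaves out staggered ladders with two massive legs and $M\ge2$. In that case the letters $q(V)|_{B=\beta}$ become quadratic and cut out further curves on $S$. We have not determined whether these curves contribute.

It would also be interesting to deduce the full elliptic symbol alphabet from the finite set of punctures, and to resum these families in the coupling. The operators (4.4) supply one differential equation for each block of loops, which offers a starting point for an analysis like that of ref. [15].

## A Letters of the Ladder with One Massive Propagator

Here we prove (3.6). The function $\Phi_L$ is analytic wherever $X$, $Y$, $q(U)$ and $(U,c')$ are positive, so it suffices to treat the open subset $z_\pm<0$. As independent variables we take $z_\pm$, $Y$ and $W=1/\xi=\kappa/X$. Then
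$$g\equiv(U,c')=z_+z_-\xi+Y-z_+-z_-,\qquad f_L=\mathcal K^Lf_0,\qquad f_0=\frac{z_+-z_-}{g},$$
$$\mathcal K\psi=\int_\xi^\infty d\xi'\int_Y^\infty dY'\;\frac{\psi(\xi',Y')}{\xi'Y'-1}.$$
Note that $\mathcal K$ does not involve $z_\pm$.

We call a pure function *admissible* if its letters are $g$ and differences of $0,Y,W,z_+,z_-$ other than $z_+-z_-$. These letters are monomials in (3.6), because
$$W=\frac{z_+z_-}{X},\qquad Y-W=\frac{q(U)}{X},\qquad W-z_\pm=\frac{z_\pm(z_\mp-X)}{X}.$$
We must show that $f_L$ is admissible. Direct polynomial reduction produces extra letters, so we use it only for boundary values and then turn to a differential equation.

**Boundary values.** Perform all integrations except those of the last loop, whose variables we call $W'=1/\xi'$ and $Y'$. By (2.2), this gives a pure function $\mathcal R$ of weight $2L-2$, whose letters are differences of $0,Y,W,Y',W'$.

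Let $\chi=z_++z_--z_+z_-/W'$, so that $W'(W'-\chi)=(W'-z_+)(W'-z_-)$. Then
$$f_L=\int_0^Wd\log\frac{W'-z_+}{W'-z_-}\int_Y^\infty d\log\frac{Y'-W'}{Y'-\chi}\;\mathcal R.$$
After the $Y'$ integration, the letters vanish at $W'=0,Y,W,z_\pm$ and at
$$W'=r_\beta=\frac{z_+z_-}{z_++z_--\beta},\qquad\beta\in\{0,Y,W\}.$$
Hence $f_L$ is pure of weight $2L$. Its letters are the differences of these points and the three denominators $z_++z_--\beta$. We have
$$r_\beta-z_-=\frac{z_-(\beta-z_-)}{z_++z_--\beta},\qquad r_\beta-r_{\beta'}=\frac{z_+z_-(\beta-\beta')}{(z_++z_--\beta)(z_++z_--\beta')}.$$
As $z_-\to0$, the leading coefficient of every letter is thus a monomial in differences of $0,Y,W,z_+$. The regularized value of $f_L$ at $z_-=0$ is therefore admissible. By antisymmetry, so is its value at $z_+=0$.

**Differential equation.** In this appendix, write $\theta_\pm=z_\pm\partial_{z_\pm}$. Direct differentiation gives
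$$-\theta_+\theta_-f_0=\frac{2z_+z_-(z_+-z_-)(\xi Y-1)}{g^3}=(\xi Y-1)\,\partial_\xi\partial_Yf_0.$$
Since $f_0$ vanishes when $\xi$ or $Y$ tends to infinity, $\mathcal K$ maps the right side to $f_0$. Since $\mathcal K$ commutes with $\theta_\pm$, it follows that
$$-\theta_+\theta_-f_L=f_{L-1},\qquad L\ge1.\tag{A.1}$$

**Induction.** Let $\mathcal J_\pm$ denote regularized integration against $d\log z_\pm$, starting from zero. As a function of $z_+$, an admissible letter can vanish only at $0$, $Y$, $W$ or the zero $\phi$ of $g$. This zero satisfies
$$\phi=\frac{W(Y-z_-)}{W-z_-},\qquad\phi-Y=\frac{z_-(Y-W)}{W-z_-},\qquad\phi-W=\frac{W(Y-W)}{W-z_-}.$$
By (2.1), $\mathcal J_+$ therefore preserves admissibility. By symmetry, so does $\mathcal J_-$.

Suppose $f_{L-1}$ is admissible, or that $L=1$. Using $f_0=(\theta_--\theta_+)\log g$, we obtain an admissible solution of (A.1) of weight $2L$:
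$$\tilde f_1=(\mathcal J_--\mathcal J_+)\log g,\qquad\tilde f_L=-\mathcal J_+\mathcal J_-f_{L-1}\quad(L\ge2).$$
The difference $H=f_L-\tilde f_L$ obeys $\partial_{z_+}\partial_{z_-}H=0$. In terms of regularized values,
$$H=H|_{z_-=0}+H|_{z_+=0}-\big(H|_{z_-=0}\big)\big|_{z_+=0}.$$
Regularized values of admissible functions at $z_\pm=0$ are admissible, and we showed the same for those of $f_L$. Thus $H$ is admissible, and so is $f_L$. This completes the induction.

## B Monodromy of the Double Box

We first record two properties of polylogarithmic functions, as defined in section 4.3.

**Limits.** The class is clearly closed under analytic continuation. It is also closed under finite limits in one coordinate, $t\to0$. To see this, note that algebraic functions have Puiseux expansions in $t$ with algebraic coefficients.

By induction on its length, an iterated $d\log$ integral $F$ then expands in terms $t^\alpha\log^jt$, with rational $\alpha\ge0$ and polylogarithmic coefficients. Indeed, $\partial_tF$ determines every coefficient except the constant term $F^{(0)}$. That term obeys
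$$dF^{(0)}=\sum_jF_j^{(0)}\,d\log\rho_j^{(0)},$$
where $\rho_j^{(0)}$ is the leading coefficient of $\rho_j$. A finite limit of a polylogarithmic function is the constant term of its expansion, so it is polylogarithmic.

**Monodromy.** Let $F$ be polylogarithmic in one variable, and let $\gamma$ be a closed loop avoiding its singularities. Some power $\gamma^k$ fixes all the algebraic functions involved. By induction, $\gamma^k-1$ then lowers the length of each iterated integral. Therefore
$$(\gamma^k-1)^NF=0\tag{B.1}$$
for some $k,N\ge1$.

Now suppose that $\mathcal I_{1,1}$ is polylogarithmic. It is given by
$$\mathcal I_{1,1}=\int_0^\infty\frac{(c,c')\;dA\,dB\,dA'\,dB'}{q_1\,\big(q_1+A'Y+B'X+A'B'\big)\big((U,c')+A'+B'\big)}.$$
One at a time, send to zero those of $(a,a')$, $(b,b')$, $(c,a')$, $(c,b')$, $(a,c')$ and $(b,c')$ that do not already vanish. Then set $(a,b')=u\,(c,c')$ and $(b,a')=v\,(c,c')$, rescale $A'$ and $B'$ by $(c,c')$, and let $(c,c')\to\infty$. The integrand increases at each step. By monotone convergence, we arrive at
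$$\mathcal I_\infty(u,v)=\int_0^\infty\frac{dA\,dB\,dA'\,dB'}{(A+B+AB)(A'B'+uAB'+vBA')(1+A'+B')}.$$

We evaluate this by the Mellin–Barnes method; see ref. [21] for the general double box. Splitting the middle denominator gives the factor $\Gamma(s)\Gamma(t)\Gamma(1-s-t)$. The integrals over $A,B$ and over $A',B'$ each give the same factor again, so
$$\mathcal I_\infty=\int_{\operatorname{Re}s=\operatorname{Re}t=1/3}\frac{ds\,dt}{(2\pi i)^2}\;u^{-s}v^{-t}\big[\Gamma(s)\Gamma(t)\Gamma(1-s-t)\big]^3.$$
This is finite. All intermediate limits are therefore finite, and $\mathcal I_\infty$ would be polylogarithmic.

For small $u$ and $v$, we close both contours to the left. The triple poles give a polynomial of degree two in each of $\log u$ and $\log v$, whose coefficients are convergent power series. The coefficient of $\frac14\log^2u\,\log^2v$ is
$$\varpi(u,v)=\sum_{j,k\ge0}\binom{j+k}{j}^3(-u)^j(-v)^k.$$
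Up to a constant, $\varpi$ is obtained from $\mathcal I_\infty$ by taking two discontinuities around $u=0$ and two around $v=0$. It would thus be polylogarithmic, as would its restriction to $v=-u$.

Dixon's identity [22] states that $\sum_j(-1)^j\binom{2m}{j}^3=(-1)^m(3m)!/m!^3$. The corresponding sums with odd upper index vanish by symmetry. Hence
$$\varpi(u,-u)={}_2F_1\big(\tfrac13,\tfrac23;1;-27u^2\big).$$

This hypergeometric equation has exponents $(0,0)$ at $0$, $(0,0)$ at $1$, and $(\frac13,\frac23)$ at $\infty$. Its local monodromies $M_0,M_1\in SL_2(\mathbb C)$ therefore have trace $2$, and $\operatorname{tr}M_0M_1=-1$. It follows that
$$\operatorname{tr}M_0M_1^{-1}=\operatorname{tr}M_0\,\operatorname{tr}M_1-\operatorname{tr}M_0M_1=5,$$
so neither eigenvalue of $M_0M_1^{-1}$ is a root of unity.

The square of the corresponding loop lifts to a closed loop $\gamma$ in the $u$-plane. For every $k\ge1$, the operator $\gamma^k-1$ is then invertible on the two-dimensional space of solutions. This contradicts (B.1), so the double box is not polylogarithmic.
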